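\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathptmx,mathrsfs,enumerate}

\DeclareMathOperator{\con}{\mathsf{con}}
\DeclareMathOperator{\var}{\mathsf{var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\gD}{\mathscr{D}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\gL}{\mathscr{L}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\bfSl}{\mathbf{Sl}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
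\newcommand{\bbCR}{\mathbb{CR}}

\allowdisplaybreaks

\begin{document}

\title[The Oates--Powell theorem for completely regular monoids]{The Oates--Powell theorem for completely regular semigroups and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Oates--Powell theorem, the variety generated by a finite group is \textit{Cross}: it is finitely based and has only finitely many subvarieties.
It is shown that the same holds for every finite completely regular semigroup or monoid whose subgroups are $p$-groups for a fixed prime~$p$, while some finite monoid that is a union of abelian groups of exponent dividing~6 is non-finitely based.
More generally, the pairs $\bbK \subseteq \bbH$ of pseudovarieties of groups are determined for which a finite completely regular semigroup generates a Cross variety whenever its subgroups lie in~$\bbH$ and those of its idempotent-generated subsemigroup lie in~$\bbK$.
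Consequently, a finite regular monoid of prime power exponent is finitely based if and only if it is completely regular, and every finite band of nilpotent groups generates a Cross variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec: introduction}

A variety of algebras is \textit{finitely based} if finitely many identities define it, \textit{finitely generated} if one finite algebra generates it, and \textit{small} if it has only finitely many subvarieties.
A variety with all three properties is \textit{Cross}.
The model result on such varieties is the theorem of Oates and Powell~\cite{OatPow64} that every finite group generates a Cross variety.
It has counterparts for associative rings~\cite{Kru73,Lvo73} and lattices~\cite{McK70}, but it fails for semigroups and monoids, since the six-element Brandt monoid is non-finitely based~\cite{Per69}.
This raises the question of how much of the theorem survives the passage from groups to monoids.

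For monoids whose subgroups are trivial, the question has recently been settled by listing the minimal non-Cross varieties, known as \textit{almost Cross} varieties.
Gusev, Lee, and Zhang~\cite{GusLeeZha26} proved that there are 14 such varieties of $J$-trivial monoids, and Gusev~\cite{Gus26} then proved that there are 22 such varieties of aperiodic monoids.
Both articles point out that no list of this kind can be expected once subgroups are allowed, because there are uncountably many almost Cross varieties of groups~\cite{Koz12}.
However, almost Cross varieties of groups never lie in the variety generated by a finite monoid, so they do not explain which finite monoids generate Cross varieties.

The present article deals with \textit{completely regular} semigroups and monoids, that is, unions of groups.
In this class the aperiodic obstructions disappear too: its aperiodic members are bands, and every finite band generates a Cross variety~\cite{Bir70,Fen71,Ger70}.
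Any failure of the Oates--Powell theorem must therefore come from the way the groups are joined together.
Rasin~\cite{Ras82} extended the theorem to finite completely regular semigroups that are \textit{orthodox}, in the sense that their idempotents form a subsemigroup, and it also holds for finite simple semigroups with abelian subgroups~\cite{Mas78,Ras79}.
On the other hand, Mashevitzky~\cite{Mas84} used the non-finitely based pointed group of Bryant~\cite{Bry82} to construct a finite simple semigroup that is non-finitely based.
See Volkov~\cite{Vol01} for a survey of the finite basis problem for finite semigroups.

The aim of this article is to locate the exact boundary, in terms of subgroups, between these positive and negative results.
The \textit{core} of a semigroup is the subsemigroup generated by its idempotents, so that a completely regular semigroup is orthodox precisely when its core has only trivial subgroups.
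For a prime~$p$, call a finite completely regular semigroup \textit{$p$-closed} if each of its subgroups has a normal Sylow $p$-subgroup and each subgroup of its core is a $p$-group.
It is shown that every $p$-closed semigroup generates a Cross variety, and that so does every finite direct product of orthodox and $p$-closed factors, where $p$ may vary with the factor.
Neither condition in the definition can be relaxed.
If a second prime is admitted in the core, or if any one group without a normal Sylow $p$-subgroup is admitted as a subgroup, then both non-finitely based monoids and monoids generating non-small varieties appear.
The resulting characterization concerns classes defined by their subgroups; it does not decide the status of each individual semigroup on the negative side of the boundary.

Background material is collected in Section~\ref{sec: prelim}.
Section~\ref{sec: collapsible} develops the main tool, which reduces the number of variables in an identity by writing the identity operator as a linear combination of substitutions with fewer variables.
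The positive results are proved in Section~\ref{sec: Cross}, and the counterexamples are constructed in Section~\ref{sec: non-Cross}.
They are combined in Section~\ref{sec: characterization} to give the main result (Theorem~\ref{T: main}) and its consequences for regular monoids and for bands of nilpotent groups.

\section{Preliminaries} \label{sec: prelim}

Standard facts on finite semigroups and on completely regular semigroups can be found in Almeida~\cite{Alm94} and Petrich and Reilly~\cite{PetRei99}.
Varieties are varieties of semigroups unless stated otherwise.
Throughout, $p$ is a prime, $\kk$ is the field of order~$p$, and a \textit{$p'$-group} is a finite group of order prime to~$p$.
For a set~$\Omega$, the $\kk$-space with basis~$\Omega$ is denoted by~$\kk\Omega$; it is an algebra when $\Omega$ is a semigroup.

\subsection{Words, identities, and varieties}

The free semigroup and free monoid over a set~$X$ of variables are denoted by $X^+$ and~$X^*$, and $F_\bfV(X)$ is the free semigroup of a variety~$\bfV$ over~$X$.
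Words also stand for the elements of $F_\bfV(X)$ that they represent.
The set of variables of a word~$\bfw$ is $\con(\bfw)$.
An \textit{instance} of an identity is obtained by substituting nonempty words for its variables.
The variety generated by a semigroup~$S$ is $\var S$, and $\bfSl$ is the variety of semilattices.
Recall that $\bfSl \subseteq \bfV$ if and only if $\con(\bfu) = \con(\bfv)$ for every identity $\bfu \approx \bfv$ of~$\bfV$.

A variety is \textit{$N$-determined} if each of its subvarieties satisfies an identity whenever it satisfies all instances of that identity in at most $N$ variables.

\begin{lemma} \label{L: basic}
\begin{enumerate}[\rm(i)]
\item A locally finite variety is small if and only if it is $N$-determined for some~$N$\textup; in this case\textup, it is finitely generated.
\item Every subvariety of a Cross variety is Cross.
\item If a finite monoid generates a Cross variety of semigroups\textup, then it generates a Cross variety of monoids.
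\item A semigroup is locally finite if it has a homomorphism onto a finite semigroup under which the preimage of every idempotent is locally finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A variety~$\bfV$ is $N$-determined precisely when each subvariety is generated by its free semigroup of rank~$N$.
This holds for some~$N$ if $\bfV$ is small.
Conversely, these free semigroups are quotients of one finite semigroup.

(ii) A subvariety of a small variety is defined within it by finitely many identities.
Now apply part~(i).

(iii) For monoids, $\bfw \approx 1$ is equivalent to $\bfw z \approx z$ with $z$ a new variable.
Hence the monoid variety generated by~$M$ consists of the monoids in $\var M$, and each of its subvarieties consists of the monoids in a subvariety of $\var M$.

(iv) This is a theorem of Brown~\cite{Bro71}.
\end{proof}

\subsection{Completely regular semigroups}

In each argument below, the semigroups and varieties involved satisfy $x^{n+1} \approx x$ for a common $n \geq 1$, and $x^0$ and $x^{-1}$ abbreviate $x^n$ and~$x^{2n-1}$.
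Thus $a^0$ is the identity element, and $a^{-1}$ is the inverse of~$a$, in the maximal subgroup~$H_a$ containing~$a$.
Green's relation~$\gD$ on such a semigroup is a congruence with completely simple classes and a semilattice as quotient.
If the $\gD$-class of~$b$ lies above or equals that of~$a$, then $ab \mathrel{\gR} a$ and $ba \mathrel{\gL} a$.
In a completely simple semigroup, every map $x \mapsto axb$ is injective on each $\gH$-class.
A \textit{Clifford semigroup} is a completely regular semigroup with central idempotents.

\begin{lemma} \label{L: Clifford}
Every finite Clifford semigroup generates a Cross variety.
\end{lemma}

\begin{proof}
By Oates and Powell~\cite{OatPow64}, the subgroups of the semigroup generate a Cross variety~$\mathbf{G}$ of groups, say with finite basis $\{\bfw_i \approx 1\}$.
Every Clifford semigroup is a subdirect product of groups and groups with zero adjoined.
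Hence $\mathbf{G} \vee \bfSl$ contains the given semigroup and is defined by $x^{n+1} \approx x$, $x^0y \approx yx^0$, and $\bfw_i \approx \bfw_i^0$.
Its subvarieties are $\mathbf{G}'$ and $\mathbf{G}' \vee \bfSl$, where $\mathbf{G}' \subseteq \mathbf{G}$.
\end{proof}

\begin{lemma} \label{L: minimal}
Let $\mu \subseteq \gD$ be a minimal nontrivial congruence on a finite completely regular semigroup~$S$.
Then one of the following holds\textup:
\begin{enumerate}[\rm(a)]
\item $a = a^0b$ for all $(a,b) \in \mu$\textup;
\item $a = ba^0$ for all $(a,b) \in \mu$\textup;
\item $\mu \subseteq \gH$\textup, and the $\mu$-class of each idempotent~$e$ is trivial or is a minimal normal subgroup of~$H_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be minimal among the $\gD$-classes on which $\mu$ is nontrivial.
The restriction of~$\mu$ to~$D$, extended by equality, is a congruence on~$S$, so $\mu$ is trivial outside~$D$.
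Multiplication of a pair from~$\mu$ in~$D$ by an element of~$S$ either keeps the pair in~$D$ or makes its entries equal.
It follows that $\mu \cap \gL$ and $\mu \cap \gR$ are congruences.
One of them is nontrivial, since $(a,b) \in \mu$ implies that $(a,a^0b) \in \mu \cap \gR$ and $(a^0b,b) \in \mu \cap \gL$.
By symmetry, assume that $\mu \subseteq \gL$.
If $\mu \cap \gR$ is trivial, then (a) holds.

Otherwise $\mu \subseteq \gH$, and on~$D$ the congruence~$\mu$ is given by a normal subgroup~$N$ of the structure group.
Every smaller normal subgroup gives a congruence on~$D$ contained in~$\mu$.
Its extension by equality is a congruence on~$S$: if $a \mathrel{\gH} b$ in~$D$ and $sa \in D$, then $sa$ and $sb$ are obtained from $a$ and $b$ on multiplying by the element $sa^0$ of~$D$, and dually.
So $N$ is minimal and (c) holds.
\end{proof}

\subsection{The class of $p$-closed semigroups}

Subsemigroups, homomorphic images, and finite direct products of $p$-closed semigroups are $p$-closed, because idempotents and subgroups lift along surjective homomorphisms of finite semigroups.
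A congruence $\gamma \subseteq \gD$ on a finite completely regular semigroup~$S$ is \textit{$p$-radical} if $S/\gamma$ is a Clifford semigroup whose subgroups are $p'$-groups and every subgroup of~$S$ contained in a $\gamma$-class is a $p$-group.

\begin{lemma} \label{L: radical}
Let $S$ be a finite completely regular semigroup.
\begin{enumerate}[\rm(i)]
\item If $S$ is $p$-closed\textup, then it has a $p$-radical congruence.
\item If $S$ is orthodox\textup, then it has a congruence $\gamma \subseteq \gD$ such that $S/\gamma$ is a Clifford semigroup and every subgroup contained in a $\gamma$-class is trivial.
\item If $\gamma$ is $p$-radical\textup, then the kernel of $\kk S \to \kk(S/\gamma)$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent a $\gD$-class~$D$ as a Rees matrix semigroup over a group~$G$ with normalized sandwich matrix.
The entries of the matrix are products of idempotents and so lie in the normal Sylow $p$-subgroup~$P$ of~$G$.
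Hence $\psi(i,g,\lambda) = gP$ defines a homomorphism $D \to G/P$.
Fix an idempotent $e \in D$, and send $s \in S$ to $\psi(ese)$ if $ese \in D$ and to~$0$ otherwise.
This is a homomorphism $S \to (G/P) \cup \{0\}$, because $\psi(este) = \psi(es)\psi(te) = \psi(ese)\psi(ete)$ whenever $ese, ete \in D$.
The intersection of the kernels of these homomorphisms, over all~$D$, is $p$-radical.

(ii) The entries of the sandwich matrices are now trivial, so the same argument applies with $P = \{1\}$.

(iii) By Almeida \textit{et~al}. \cite[Theorem~3.5]{AlmMarSteVol09}, a homomorphism of finite semigroups induces a homomorphism of $\kk$-algebras with nilpotent kernel provided that, for the preimage~$T$ of each idempotent and each idempotent $e \in T$, the monoid $eTe$ is a $p$-group.
Here each such~$T$ is completely simple and its subgroups are $p$-groups.
\end{proof}

\section{Collapsible modules} \label{sec: collapsible}

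Let $T$ be a finite semigroup.
A map $T^m \to T^\ell$ is a \textit{term map} if each coordinate is given by a nonempty word in the $m$ variables, and a \textit{polynomial map} if the words may also contain constants from~$T$.
For $m \geq 2$, a term map or polynomial map $T^m \to T^m$ is \textit{singular} if it is a composite $T^m \to T^{m-1} \to T^m$ of maps of the same kind.
Similarly, a substitution $X^+ \to X^+$, where $X$ is finite, is \textit{singular} if it factors through a free semigroup of rank $|X|-1$.
In each case, the singular elements form an ideal of the monoid of all the maps concerned.

A finite-dimensional module over such a monoid, or over one of its submonoids, is \textit{collapsible} if some linear combination of singular elements acts on it as the identity.
Operators of this sort go back to Higman's deletion argument~\cite{Hig59} and to the work of Kov\'acs~\cite{Kov92} on algebras of matrix monoids.
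They also appear as ``uniform generation by minors'' in the theory of clonoids~\cite{FioKomRos26,MayWyn23}.

\begin{lemma} \label{L: collapsible}
A module is collapsible if and only if none of its composition factors is annihilated by all singular elements.
Consequently\textup, submodules\textup, quotients\textup, extensions\textup, and finite sums of collapsible modules are collapsible.
\end{lemma}

\begin{proof}
Let $R$ be the algebra of operators spanned by the monoid, and let $I$ be the ideal spanned by the singular elements.
Then $I = R$ if and only if $I$ annihilates no simple $R$-module.
Every simple $R$-module is a composition factor of the given module, since the latter is faithful.
\end{proof}

Clearly, a module that is collapsible over a submonoid is collapsible.
This observation and Lemma~\ref{L: collapsible} will be used without further mention.

\subsection{Groups}

\begin{lemma} \label{L: coprime}
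Let $Q$ be a $p'$-group.
Then for all sufficiently large~$m$\textup, the module $\kk Q^m$ is collapsible under polynomial maps.
\end{lemma}

\begin{proof}
The assertion is the solvability of a linear system, so in this proof $\kk$ may be replaced by its algebraic closure.
The trivial group presents no difficulty.
Otherwise, let $N$ be a minimal normal subgroup of~$Q$.
By induction, $\kk(Q/N)^\ell$ is collapsible for some $\ell \geq 2$.
Let $m \geq \ell + |N|$, and let $\eta$ be the average of the right translations of $Q^m$ by the elements of $N^\ell \times \{1\}^{m-\ell}$.

Take a combination of singular maps that acts as the identity on $\kk(Q/N)^\ell$.
Lift it to a combination~$\kappa$ of singular maps of~$Q^m$ that fix the last $m-\ell$ coordinates.
Since $\eta$ factors through $\kk\big((Q/N)^\ell \times Q^{m-\ell}\big)$, the equality $\eta\kappa = \eta$ holds.
It therefore suffices to show that $\eta M \neq 0$ for each composition factor~$M$ of~$\kk Q^m$.

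\medskip

\noindent\textsc{Case~1}: $N$ is abelian.
Let $\Gamma$ be the group of polynomial permutations of~$Q^m$ that act on each coset of~$N^m$ as a right translation by an element of~$N^m$, which may depend on the coset.
Then $\kk Q^m$, and so also~$M$, is a direct sum of one-dimensional $\Gamma$-modules with characters of the form
\[ [s,\chi] \colon g \mapsto \chi\big(s^{-1}g(s)\big), \]
where $s \in Q^m$ and $\chi = (\chi_1,\ldots,\chi_m)$ is a character of~$N^m$.
For any polynomial permutation~$\theta$ and $s \in Q^m$, there is an automorphism~$\alpha$ of~$N^m$ such that $\theta(sv) = \theta(s)\alpha(v)$ for all $v \in N^m$.
Hence $\theta$ normalizes~$\Gamma$ and sends an eigenvector with character $[s,\chi]$ to one with character $[\theta(s),\chi\alpha^{-1}]$.

Left translation by~$s^{-1}$ thus shows that some character $[1,\chi]$ occurs in~$M$.
For $i \neq j$, the permutation $x_i \mapsto x_ix_j$ replaces $\chi_j$ by $\chi_j\chi_i^{-1}$.
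As long as at least $|N|$ of the~$\chi_i$ are nontrivial, two of these are equal and one of them can be made trivial in this way.
After a permutation of coordinates, it can therefore be assumed that $\chi_1,\ldots,\chi_\ell$ are trivial.
The corresponding eigenvector in~$M$ is fixed by~$\eta$.

\medskip

\noindent\textsc{Case~2}: $N$ is nonabelian, and so is perfect with trivial center.
Let $E$ be the monoid of polynomial maps that send each coset of~$N^m$ into itself, and fix a coset $\Omega = sN^m$.
The following argument, due in essence to Maurer and Rhodes~\cite{MauRho65}, shows that $E$ induces every transformation of~$\Omega$.

The restrictions to~$\Omega$ of the polynomial functions $Q^m \to Q$ with all values in~$N$ form a group~$\Pi$ under pointwise multiplication.
It contains the constants from~$N$, is closed under conjugation by~$Q$, and separates the points of~$\Omega$ by means of the commutators $[s_i^{-1}x_i,c]$ with $c \in N$.
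So for distinct $a,b \in \Omega$, the values at~$a$ of the functions in~$\Pi$ that are trivial at~$b$ form a nontrivial normal subgroup of~$Q$, which must be~$N$.
Since $N$ is perfect, products of iterated commutators of such functions take any prescribed value at~$a$ and are trivial elsewhere on~$\Omega$.
Hence $\Pi = N^\Omega$, and the maps $x_i \mapsto x_ig_i(x_1,\ldots,x_m)$, where the~$g_i$ are $N$-valued polynomial functions, induce all transformations of~$\Omega$.

It follows that the composition factors of $\kk\Omega$ over~$E$ are the trivial module and the submodule of vectors with coefficient sum zero.
The operator~$\eta$ is nonzero on both, because $N^\ell$ has more than one orbit on~$\Omega$.
Every composition factor of~$M$ over~$E$ is of one of these forms, so $\eta M \neq 0$.
\end{proof}

\begin{lemma} \label{L: retraction}
Let $G$ be a finite group with normal Sylow $p$-subgroup~$P$\textup, and let $Q$ be a complement of~$P$.
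Then the projection $G \to Q$ with kernel~$P$ is a polynomial map.
\end{lemma}

\begin{proof}
The polynomial maps $G \to G$ form a subgroup of~$G^G$, in which those with values in~$P$ form a normal Sylow $p$-subgroup.
By the Schur--Zassenhaus theorem, the constants from~$Q$ lie in a complement~$\Pi$ of this Sylow subgroup.
Evaluation at any point maps~$\Pi$ onto a $p'$-group containing~$Q$, and hence onto~$Q$.
The member of~$\Pi$ congruent to $x \mapsto x$ modulo the Sylow subgroup is the required projection.
\end{proof}

\subsection{Cubes}

Let $T$ be a finite completely regular semigroup with a $p$-radical congruence~$\gamma$.
Take $a \in T^m$, a set~$I$ of $d$ coordinates, and elements $b_i \mathrel{\gamma} a_i$ for $i \in I$.
The vector
\[ \sum_{I' \subseteq I} (-1)^{|I'|}\, a^{I'} \in \kk T^m, \]
where $a^{I'}$ is obtained from~$a$ on replacing $a_i$ by~$b_i$ for all $i \in I'$, is called a \textit{$d$-cube}.
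For $\Omega \subseteq T^m$, a \textit{$d$-quotient} of $\kk\Omega$ is a quotient module in which every $d$-cube with all its points in~$\Omega$ vanishes.

\begin{proposition} \label{P: cubes}
Let $d \geq 1$.
Then for all sufficiently large~$m$\textup,
\begin{enumerate}[\rm(i)]
\item every $d$-quotient of $\kk D^m$ under polynomial maps is collapsible\textup, for each completely simple subsemigroup~$D$ of~$T$\textup;
\item every $d$-quotient of $\kk U^m$ under polynomial maps is collapsible\textup, for each subsemigroup~$U$ of~$T$\textup;
\item every $d$-quotient of $\kk T^m$ under term maps is collapsible.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The image of~$D$ in $T/\gamma$ is a $p'$-group.
So if $e \in D$ is an idempotent, then $x \mathrel{\gamma} exe$ for all $x \in D$, and the elements of the group $eDe$ that are $\gamma$-related to~$e$ form a normal Sylow $p$-subgroup.
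Let $Q$ be a complement.
Composing $x \mapsto exe$ with the projection from Lemma~\ref{L: retraction} gives an idempotent polynomial map~$\rho$ of~$D$ onto~$Q$ with $\rho(x) \mathrel{\gamma} x$.
Let $\rho_i$ apply~$\rho$ to the $i$th coordinate.

Choose $\ell$ such that $\kk Q^\ell$ is collapsible, let $m \geq d + \ell$, and expand
\[ 1 = \prod_{i=1}^m \big( (1-\rho_i) + \rho_i \big). \]
The $\rho_i$ commute.
A term with at least $d$ factors of the form $1-\rho_i$ maps $\kk D^m$ into the span of the $d$-cubes.
Every other term maps $\kk D^m$ into the span of the points whose coordinates in a certain set of size~$\ell$ lie in~$Q$.
By the choice of~$\ell$, such a term is unchanged when it is followed by a suitable combination of singular maps acting on these coordinates.
So it is itself a combination of singular maps.

\medskip

(ii) Let $E$ be the monoid of polynomial maps of~$U^m$ in which, for each~$i$, the $i$th coordinate is given by a word containing~$x_i$.
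Order the products $D_1 \times \cdots \times D_m$ of $\gD$-classes of~$U$ coordinatewise.
A member of~$E$ sends each such product into itself or into a lower one.
Hence a $d$-quotient of $\kk U^m$ has an $E$-invariant filtration with one factor~$M_\Omega$ for each product~$\Omega$.
Under the members of~$E$ that preserve~$\Omega$, the factor~$M_\Omega$ is a $d$-quotient of $\kk\Omega$.

Let $\ell \geq 2$ be large enough for part~(i).
If $m \geq \ell|U|$, then $\Omega$ has the same $\gD$-class~$D$ in some set~$A$ of $\ell$ coordinates.
A polynomial map between powers of~$D$ is unchanged when each of its words~$\bfw$ is replaced by $\bfw(\bfw\bfq\bfw)^0$, where $\bfq$ is the product of all variables of the domain.
Thus every polynomial map of~$D^A$ is induced by a member of~$E$ that fixes the other coordinates.
Making this replacement in both factors shows that a singular map is induced by a singular member of~$E$.
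Under these maps, $M_\Omega$ is a sum of $d$-quotients of~$\kk D^A$, one for each choice of the coordinates outside~$A$.
So $M_\Omega$ is collapsible by part~(i).

\medskip

(iii) Let $h = |T|$, and divide the coordinates into blocks $X_0,\ldots,X_h$, each large enough for part~(ii).
The \textit{flag} of a point of~$T^m$ is the chain $U_0 \subseteq \cdots \subseteq U_h$, where $U_j$ is generated by the coordinates of the point in $X_0 \cup \cdots \cup X_j$.
Let $E$ be the monoid of term maps in which, for each~$j$, the coordinates in~$X_j$ are given by words over $X_0 \cup \cdots \cup X_j$.
Members of~$E$ never enlarge a term of a flag.
As in part~(ii), there is an $E$-invariant filtration with one factor~$M_\Omega$ for each set~$\Omega$ of all points with a given flag.

In that flag, $U_{j-1} = U_j$ for some~$j$.
Hence $\Omega$ is a disjoint union of copies of~$U_j^{X_j}$, each obtained by fixing the coordinates outside~$X_j$.
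The members of~$E$ that change only the coordinates in~$X_j$ preserve each copy.
On a given copy, every element of~$U_j$ is the value of a word over $X_0 \cup \cdots \cup X_{j-1}$.
So these members induce precisely the polynomial maps of~$U_j^{X_j}$, and each singular polynomial map is induced by a singular term map.
By part~(ii), $M_\Omega$ is a sum of collapsible modules.
\end{proof}

For a finite set~$X$, let $R_T(X)$ be the image of $\kk X^*$ in the algebra of functions $T^X \to \kk T^1$.
Substitutions act on this algebra, and they act diagonally on its tensor powers.

\begin{corollary} \label{C: functions}
Let $T$ be $p$-closed and let $t \geq 1$.
Then $R_T(X)^{\otimes t}$ is collapsible for all sufficiently large finite sets~$X$.
\end{corollary}

\begin{proof}
Let $\gamma$ be a $p$-radical congruence on~$T$, so that $\gamma^t$ is $p$-radical on~$T^t$.
By Lemma~\ref{L: radical}(iii), the kernel~$I$ of $\kk T \to \kk(T/\gamma)$ satisfies $I^\nu = 0$ for some~$\nu$.
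For $\varphi = (\varphi_1,\ldots,\varphi_t) \in (T^t)^X$ and a linear functional~$f$ on $(\kk T^1)^{\otimes t}$, put
\[ f_\varphi(\bfu_1 \otimes \cdots \otimes \bfu_t) = f(\varphi_1\bfu_1 \otimes \cdots \otimes \varphi_t\bfu_t). \]
These functionals span the dual of $R_T(X)^{\otimes t}$.
For fixed~$f$, the rule $\varphi \mapsto f_\varphi$ defines a homomorphism into this dual from $\kk(T^t)^X$, on which substitutions act by term maps.

Index the points of a $d$-cube by $\varepsilon \in \{0,1\}^d$.
Under each~$\varphi_j$, the value of the $i$th varying coordinate has the form $a + \varepsilon_i(b-a)$ with $b - a \in I$.
So $\varphi_j\bfu_j$ is a polynomial in~$\varepsilon$ of degree less than~$\nu$, and the displayed expression has degree less than~$t\nu$.
Its alternating sum over $\{0,1\}^d$ vanishes when $d = t\nu$.
Thus the dual of $R_T(X)^{\otimes t}$ is a sum of $d$-quotients of $\kk(T^t)^X$, and Proposition~\ref{P: cubes}(iii) applies.
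\end{proof}

\subsection{Algebras of relatively free semigroups}

To obtain finite bases, the algebra $R_T(X)$ has to be replaced by one that is defined by finitely many relations.
For $c \geq 1$ and $r \geq 1$ prime to~$p$, consider the polynomials
\begin{equation} \label{D: G}
x^0y - yx^0, \qquad x^{r+1} - x, \qquad \prod_{0 \leq i < j \leq c} (x_i - x_j)y_{ij},
\end{equation}
where the product is taken in any fixed order.
A \textit{value} of a polynomial in~$\kk S$ always means the result of substituting elements of~$S$ for its variables.

\begin{proposition} \label{P: free algebra}
Let $\bfW$ be a locally finite variety satisfying $x^{n+1} \approx x$\textup, and let $\nu,t \geq 1$.
Put $F = F_\bfW(X)$\textup, and let $J$ be the ideal of $\kk F$ generated by the values of~\eqref{D: G}.
Then $(\kk F/J^\nu)^{\otimes t}$ is collapsible for all sufficiently large finite sets~$X$.
\end{proposition}

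\begin{proof}
Let $F^1$ be obtained by adjoining a new identity element to~$F$.
The image of~$F$ in $\kk F^1/J$ is a finite Clifford semigroup whose subgroups are $p'$-groups.
So $\kk F^1/J$ is a quotient of a direct product of semisimple group algebras and is semisimple.
In a simple component, the image of~$F$ either is zero or spans the component.
This image has at most $c$ elements, since otherwise the third polynomial in~\eqref{D: G} would have a nonzero value there.
Thus every simple component has dimension at most~$c$.

Let $B$ be a subdirectly irreducible quotient of $\kk F^1/J^2$, and let $I$ be the image of~$J$ in~$B$.
If $I = 0$, then $B$ is simple.
Otherwise $I$ is a semisimple bimodule over $B/I$, because $\kk$ is finite, and its sub-bimodules are ideals of~$B$.
So $I$ is a simple bimodule; it involves at most two components of $B/I$ and has dimension at most~$c^2$.
An idempotent lifting the identity element of any other component would annihilate~$I$ on both sides, and so would be central and generate a nonzero ideal meeting~$I$ trivially.
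Hence $\dim B \leq c^2 + 2c$ in either case.

The image of~$F$ in~$B$ is $p$-closed.
Indeed, its image in $B/I$ is a Clifford semigroup whose subgroups are $p'$-groups, so that its core is mapped to idempotents; and any of its elements~$g$ that is mapped to an idempotent satisfies $g - g^0 \in I$, whence $g^p - g^0 = (g-g^0)^p = 0$.

Let $T$ be the direct product of one copy of each $p$-closed semigroup of order at most $p^{c^2+2c}$; this does not depend on~$X$.
An element of $\kk X^*$ that vanishes in $R_T(X)$ vanishes in every~$B$ as above.
So $\kk F^1/J^2$ is a quotient of~$R_T(X)$.
Finally, $\kk F/J^\nu$ has a filtration with factors $\kk F/J$ and $J^i/J^{i+1}$ for $1 \leq i < \nu$, and $J^i/J^{i+1}$ is a quotient of $(J/J^2)^{\otimes i}$.
Every composition factor of $(\kk F/J^\nu)^{\otimes t}$ therefore occurs in $R_T(X)^{\otimes s}$ for some $s \leq t\nu$, and the result follows from Corollary~\ref{C: functions}.
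\end{proof}

\section{Cross varieties} \label{sec: Cross}

In Sections~\ref{subsec: left zero} and~\ref{subsec: abelian}, $\bfV$ is a Cross variety of completely regular semigroups containing~$\bfSl$, and $\mu$ is a congruence on a finite completely regular semigroup~$S$ such that $S/\mu \in \bfV$.
Both $\bfV$ and~$S$ satisfy $x^{n+1} \approx x$.
Let $\Sigma$ be obtained from a finite basis of~$\bfV$ by adding the identities $z\bfa \approx z\bfb$, $\bfa z' \approx \bfb z'$, and $z\bfa z' \approx z\bfb z'$ for each member $\bfa \approx \bfb$, where $z,z'$ are new variables.
Then for any variety~$\bfY$ and any identity $\bfu \approx \bfv$ of $\bfY \cap \bfV$, there is a sequence
\begin{equation} \label{D: chain}
\bfu = \bfw_0,\ \bfw_1,\ \ldots,\ \bfw_k = \bfv
\end{equation}
of words over $\con(\bfu\bfv)$ in which any two consecutive words form either an identity of~$\bfY$ or, in some order, an instance of a member of~$\Sigma$.

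\subsection{Extensions by left zero semigroups} \label{subsec: left zero}

The recursion in the next proof is a simple case of the one on which Pol\'ak's theory~\cite{Pol85,Pol87} is built.

\begin{proposition} \label{P: left zero}
Suppose that $a = a^0b$ for all $(a,b) \in \mu$.
Then $\bfV \vee \var S$ is Cross.
\end{proposition}

\begin{proof}
Let $\bfW$ be defined by $x^{n+1} \approx x$ and the identities $\bfa \approx \bfa^0\bfb$ and $\bfb \approx \bfb^0\bfa$ for all $\bfa \approx \bfb$ in~$\Sigma$.
Then $\bfW$ is finitely based and contains $\bfV$ and~$S$.
By Lemma~\ref{L: basic}, it suffices to show that $\bfW$ is locally finite and small.

The conditions $a = a^0b$ and $b = b^0a$ define, on any completely regular semigroup, an equivalence that is contained in~$\gL$ and meets~$\gR$ trivially.
Let $\bfY \subseteq \bfW$.
By~\eqref{D: chain}, the two sides of an identity of $\bfY \cap \bfV$ are equivalent in this sense in the free semigroups of~$\bfY$.
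In particular, the preimages of idempotents under $F_\bfW(X) \to F_\bfV(X)$ are left zero semigroups, so $\bfW$ is locally finite by Lemma~\ref{L: basic}(iv).
Further, if $\gR_\bfY$ denotes the relation~$\gR$ in the free semigroups of~$\bfY$, then
\begin{equation} \label{D: R criterion}
\bfY \models \bfu \approx \bfv \quad \text{if and only if} \quad \bfY \cap \bfV \models \bfu \approx \bfv \ \text{ and } \ \bfu \mathrel{\gR_\bfY} \bfv.
\end{equation}

Assume that $\bfSl \subseteq \bfY$.
The pairs $(\bfu,\bfv)$ such that $\con(\bfu) = \con(\bfv)$ and $\bfu z \mathrel{\gR_\bfY} \bfv z$, where $z$ is a new variable, form a fully invariant congruence.
It defines a variety~$\bfY'$ with $\bfSl \subseteq \bfY' \subseteq \bfY$.
The substitution $z \mapsto \bfu$ shows that this congruence is contained in~$\gR_\bfY$.
Hence $\gR_{\bfY'}$ and $\gR_\bfY$ coincide as relations on words, so that $\bfY'' = \bfY'$.
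Let $L_2$ be the left zero semigroup of order two.
The relation~$\gR_\bfY$ can be described as follows.

\medskip

\noindent\textsc{Case~1}: $L_2^1 \in \bfY$.
Then $\bfu \mathrel{\gR_\bfY} \bfv$ is possible only if $\bfu$ and~$\bfv$ have the same variables in the same order of first occurrence.
In that event, let $x$ be the last variable to appear, and let $\bfu_0$ and~$\bfv_0$ be the prefixes preceding its first occurrence.
Since $\bfu \mathrel{\gR_\bfY} \bfu_0x$ and $\bfv \mathrel{\gR_\bfY} \bfv_0x$, the relation $\bfu \mathrel{\gR_\bfY} \bfv$ holds if and only if both prefixes are empty or $\bfY' \models \bfu_0 \approx \bfv_0$.

\medskip

\noindent\textsc{Case~2}: $L_2 \in \bfY$ and $L_2^1 \notin \bfY$.
Then $\bfu \mathrel{\gR_\bfY} \bfv$ if and only if $\con(\bfu) = \con(\bfv)$ and both words begin with the same variable~$x$.
Necessity is clear.
For sufficiency, put $f = (\bfu x^0)^0$ and $g = (\bfv f)^0$.
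These are $\gL$-related idempotents for which $x^0$ is an identity element, so $f = g$ because $L_2^1 \notin \bfY$.
Hence $\bfu \mathrel{\gR_\bfY} f = g \mathrel{\gR_\bfY} \bfv$.

\medskip

\noindent\textsc{Case~3}: $L_2 \notin \bfY$.
Then $\gR = \gD$ in~$\bfY$, so that $\bfu \mathrel{\gR_\bfY} \bfv$ if and only if $\con(\bfu) = \con(\bfv)$.

\medskip

By~\eqref{D: R criterion}, the identities of~$\bfY$ in $m$ variables are determined by the case that applies, the variety $\bfY \cap \bfV$, and the identities of~$\bfY'$ in fewer than $m$ variables.
Since $\bfY'' = \bfY'$, induction on~$m$ shows that $\bfY'$ is determined by its own case and $\bfY' \cap \bfV$.
As $\bfV$ is small, there are finitely many possibilities for~$\bfY'$ and hence for~$\bfY$.

Finally, if $\bfSl \nsubseteq \bfY$, then $\bfY$ consists of completely simple semigroups.
In such semigroups, $\bfu \approx \bfv$ is equivalent to $\bfu(\bfu\bfv\bfu)^0 \approx \bfv(\bfv\bfu\bfv)^0$, which holds in~$\bfSl$.
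So $\bfY$ is determined by $\bfY \vee \bfSl$, and $\bfW$ is small.
\end{proof}

\subsection{Extensions by elementary abelian groups} \label{subsec: abelian}

\begin{proposition} \label{P: abelian}
Suppose that $S$ is $p$-closed\textup, that $\mu \subseteq \gH$\textup, and that the $\mu$-class of each idempotent is an abelian group of exponent dividing~$p$.
Then $\bfV \vee \var S$ is Cross.
\end{proposition}

\begin{proof}
Let $\gamma$ be a $p$-radical congruence on~$S$.
In~\eqref{D: G}, take $c = |S/\gamma|$ and let $r$ be the least common multiple of the exponents of the subgroups of~$S/\gamma$.
All values of these polynomials in $\kk(S/\gamma)$ are then zero.
Let $\nu$ be the nilpotency index of the kernel of $\kk S \to \kk(S/\gamma)$.
Let $\Phi$ be the finite set of products $z_0g_1z_1 \cdots g_\nu z_\nu$, where the~$g_i$ are copies of polynomials from~\eqref{D: G} in disjoint sets of new variables and each~$z_i$ is either a further new variable or the empty word.
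Then all values in~$\kk S$ of the members of~$\Phi$ are zero.

Write $\delta_e(a,b) = (eae)(ebe)^{-1}$.
Let $\bfW$ be defined by $x^{n+1} \approx x$ and
\begin{gather}
\bfa^0 \approx \bfb^0, \qquad \delta_\bfe(\bfa,\bfb)^p \approx \bfe, \qquad
\delta_\bfe(\bfa,\bfb)\,\delta_\bfe(\bfa',\bfb') \approx \delta_\bfe(\bfa',\bfb')\,\delta_\bfe(\bfa,\bfb), \label{id: W1} \\
\prod_j \delta_\bfe\big(\bfa[y \mapsto \bfu_j],\, \bfb[y \mapsto \bfu_j]\big)^{c_j} \approx \bfe. \label{id: W2}
\end{gather}
Here $\bfa \approx \bfb$ and $\bfa' \approx \bfb'$ range over~$\Sigma$ and are written in disjoint variables, $y$ ranges over $\con(\bfa)$, and $\sum_j c_j\bfu_j$ ranges over~$\Phi$ with $0 < c_j < p$.
In each identity, $\bfe = (z\bfq z)^0$, where $z$ is a new variable and $\bfq$ is the product of all the other variables.

These finitely many identities hold in~$\bfV$.
They also hold in~$S$.
Indeed, under any assignment in~$S$, all the $\delta$-terms lie in the $\mu$-class of the value of~$\bfe$, which gives~\eqref{id: W1}.
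In~\eqref{id: W2}, the $j$th factor depends on~$j$ only through $c_j$ and the value of~$\bfu_j$, and for each $s \in S$, the~$c_j$ for which $\bfu_j$ has value~$s$ sum to zero modulo~$p$.
It remains to show that $\bfW$ is locally finite and small.

Let $\bfY \subseteq \bfW$, let $X$ be finite, and let $e$ be an idempotent in the minimal ideal of~$F_\bfY(X)$.
Under any assignment in $F_\bfY(X)$ that sends $z$ to~$e$, the word~$\bfe$ has value~$e$.
So by~\eqref{id: W1}, the elements $\delta_e(\varphi\bfa,\varphi\bfb)$, where $\bfa \approx \bfb$ is in~$\Sigma$ and $\varphi$ is a substitution into~$X^+$, generate an abelian subgroup~$A$ of~$H_e$ of exponent dividing~$p$.
If $\bfu \approx \bfv$ is an identity of $\bfY \cap \bfV$ with $\con(\bfu\bfv) = X$, then a sequence~\eqref{D: chain} gives
\begin{equation} \label{D: telescope}
\bfu^0 = \bfv^0 \quad \text{and} \quad \delta_e(\bfu,\bfv) = \prod_{i=0}^{k-1} \delta_e(\bfw_i,\bfw_{i+1}) \in A \quad \text{in } F_\bfY(X).
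\end{equation}

Apply this first with $\bfY = \bfW$.
Under the natural map from a finitely generated free semigroup of~$\bfW$ onto that of~$\bfV$, the preimage of an idempotent consists of words with the same set~$X$ of variables and contains an idempotent~$e$.
By~\eqref{D: telescope}, each of its elements~$\bfu$ satisfies $\bfu = \delta_e(\bfu,e) \in A$.
So $\bfW$ is locally finite by Lemma~\ref{L: basic}(iv).

Now let $F = F_\bfW(X)$ and $J$ be as in Proposition~\ref{P: free algebra}, and put
\[ M(X) = \bigoplus_{\bfa \approx \bfb \,\in\, \Sigma} (\kk F/J^\nu)^{\otimes |\con(\bfa)|}. \]
Choose $N$ such that $\bfV$ is $N$-determined and $M(X)$ is collapsible whenever $|X| > N$.
To show that $\bfW$ is $N$-determined, suppose that $\bfY \subseteq \bfW$ satisfies all instances of $\bfu \approx \bfv$ in at most $N$ variables.
Then $\bfY \cap \bfV \models \bfu \approx \bfv$.
Let $X = \con(\bfu\bfv)$.
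By induction on~$|X|$, assume that $|X| > N$ and that $\bfY$ satisfies all instances in fewer than $|X|$ variables.
In particular, $\bfY \models \theta\bfu \approx \theta\bfv$ for every singular substitution~$\theta$ of~$X^+$.

Regard the group $A \subseteq F_\bfY(X)$ as a $\kk$-space.
For $\bfa \approx \bfb$ in~$\Sigma$ with variables $y_1,\ldots,y_t$, consider the linear map $(\kk F)^{\otimes t} \to A$ given by
\[ \varphi y_1 \otimes \cdots \otimes \varphi y_t \mapsto \delta_e(\varphi\bfa,\varphi\bfb). \]
The values of the members of~$\Phi$ span~$J^\nu$, so by~\eqref{id: W2}, this map vanishes on every tensor with a factor in~$J^\nu$.
These maps therefore induce a linear map $\Delta \colon M(X) \to A$.

Each step of~\eqref{D: chain} that is an instance of a member of~$\Sigma$ determines a tensor $\varphi y_1 \otimes \cdots \otimes \varphi y_t$.
Let $\xi \in M(X)$ be the sum of these tensors, with a minus sign for the steps that lead from $\varphi\bfb$ to~$\varphi\bfa$.
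Applying an arbitrary substitution~$\theta$ of~$X^+$ to the sequence, and using~\eqref{D: telescope} in the same way, gives $\Delta(\theta\xi) = \delta_e(\theta\bfu,\theta\bfv)$.
Hence $\Delta(\theta\xi)$ is trivial whenever $\theta$ is singular.
But $\xi$ is a linear combination of such vectors~$\theta\xi$, because $M(X)$ is collapsible.
Thus $\delta_e(\bfu,\bfv) = \Delta(\xi)$ is trivial, that is, $e\bfu e = e\bfv e$ in~$F_\bfY(X)$.
Since $\bfu^0 = \bfv^0$, the elements $\bfu$ and~$\bfv$ lie in the $\gH$-class of~$\bfu\bfv$, which is contained in the minimal ideal.
Therefore $\bfY \models \bfu \approx \bfv$, and $\bfW$ is small by Lemma~\ref{L: basic}(i).
\end{proof}

\subsection{Direct products}

\begin{theorem} \label{T: Cross}
Let $S_1,\ldots,S_k$ be finite completely regular semigroups\textup, each of which is orthodox or is $p$-closed for some prime~$p$ that may depend on the semigroup.
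Then $S_1 \times \cdots \times S_k$ generates a Cross variety.
\end{theorem}

\begin{proof}
Let $\gamma_i$ be the congruence on~$S_i$ given by Lemma~\ref{L: radical}(i) or~(ii).
By Lemma~\ref{L: Clifford}, the variety generated by $\bfSl$ and all the $S_i/\gamma_i$ is Cross.
For each~$i$, choose a maximal chain of congruences from~$\gamma_i$ down to equality.
It suffices to show that if $\beta \supset \alpha$ are consecutive in this chain and $\bfV$ is a Cross variety of completely regular semigroups containing $\bfSl$ and $S_i/\beta$, then $\bfV \vee \var(S_i/\alpha)$ is Cross.

Lemma~\ref{L: minimal} applies to the congruence $\mu = \beta/\alpha$ on~$S_i/\alpha$.
Cases (a) and~(b) are covered by Proposition~\ref{P: left zero} and its dual.
In case~(c), the $\mu$-class of an idempotent is the image of a subgroup contained in a $\gamma_i$-class.
So this case arises only when $\gamma_i$ is $p$-radical, and each nontrivial class of this kind is then a minimal normal $p$-subgroup, which is elementary abelian.
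Hence Proposition~\ref{P: abelian} applies.
\end{proof}

\section{Non-Cross varieties} \label{sec: non-Cross}

\subsection{The monoids $S(U,f)$}

The following is a special case of the synthesis construction of Rhodes and Allen~\cite{RhoAll73}.
Let $U$ be a finite completely regular monoid, and let $f \colon U \to \kk$ be a function, extended linearly to~$\kk U$.
Extend the multiplication of~$U$ to $S(U,f) = U \cup (U \times \kk \times U)$ by
\[ u(s,g,t) = (us,g,t), \quad (s,g,t)u = (s,g,tu), \quad (s,g,t)(s',g',t') = (s,\, g + f(ts') + g',\, t'). \]
Then $S(U,f)$ is a completely regular monoid.
The triples form its minimal ideal, whose maximal subgroups have order~$p$.
A polynomial in $\kk X^*$ is a \textit{law} of $(U,f)$ if $f$ vanishes on all its values in~$\kk U$.

\begin{lemma} \label{L: transfer}
Suppose that $U_2 \in \var U_1$ and that each law of $(U_1,f_1)$ in at most $2m$ variables is a law of $(U_2,f_2)$.
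Then $S(U_2,f_2)$ satisfies each identity of $S(U_1,f_1)$ in at most $m$ variables.
\end{lemma}

\begin{proof}
Both sides of such an identity have the same set~$X$ of variables.
For a nonempty set $Z \subseteq X$, write one side as $\bfw_0z_1\bfw_1 \cdots z_k\bfw_k$, where $z_i \in Z$ and $\bfw_i \in (X \setminus Z)^*$.
Assign a triple $(s_z,g_z,t_z)$ to each $z \in Z$ and elements of~$U$ to the other variables.
The value of the word in $S(U,f)$ is
\[ \bigg( \bfw_0s_{z_1},\ \sum_{i=1}^k g_{z_i} + f\Big( \sum_{i=1}^{k-1} t_{z_i}\bfw_is_{z_{i+1}} \Big),\ t_{z_k}\bfw_k \bigg). \]
So the identity holds in $S(U,f)$ if and only if $U$ satisfies certain identities, each variable occurs equally often on both sides modulo~$p$, and certain polynomials in at most $2m$ variables are laws of $(U,f)$.
These identities and polynomials do not depend on $(U,f)$.
\end{proof}

\subsection{The counterexamples}

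As in the examples of Bryant~\cite{Bry82} and Mashevitzky~\cite{Mas84}, the idea is to make some variables behave like constants.
Let $A$ be a monoid of one of the following two kinds.
\begin{enumerate}[\ (I)]
\item $A$ is a finite group without a normal Sylow $p$-subgroup.
Let $a$ be a $p$-element that lies in no normal $p$-subgroup, let $b = 1$, and let $c = 1$.
\item $A$ is obtained by adjoining an identity element to the Rees matrix semigroup with sandwich matrix $\big[\begin{smallmatrix} 1 & 1 \\ 1 & g \end{smallmatrix}\big]$ over a group $\langle g \rangle$ of prime order $q \neq p$.
Let $a = (1,1,1)$, $b = (2,1,1)$, and $c = q$.
\end{enumerate}
In both cases, $c$ is prime to~$p$, the equality $a^0b^0 = a^0$ holds, and $A$ satisfies
\begin{equation} \label{id: A}
h^cx^0h^{-c} \approx h^0x^0h^0.
\end{equation}
The submonoid~$B$ generated by $a$ and~$b$ is a cyclic $p$-group or is isomorphic to~$L_2^1$.
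So the ideal of~$\kk B$ generated by $a-b$ is nilpotent, say of index~$\nu$.
In contrast, for each $N \geq 1$ there exist $t_1,\ldots,t_N \in A$ such that
\begin{equation} \label{D: nonnilpotent}
\alpha \cdot t_1(a-b)\, t_2(a-b) \cdots t_N(a-b) \cdot \beta \neq 0 \ \text{ in } \kk A \ \text{ for all } \alpha,\beta \in A.
\end{equation}
In case~(I), this holds because the ideal generated by $a-1$ is not nilpotent: the elements of~$A$ congruent to~$1$ modulo a nilpotent ideal form a normal $p$-subgroup.
In case~(II), take every $t_i$ to be $(1,1,2)$.
The middle product is then the nonzero element $(1-g)^N$ of the semisimple commutative algebra~$\kk H_a$, and $x \mapsto \alpha x\beta$ is injective on~$H_a$.

Let $C = \langle \zeta \rangle$ be a group of order~$p$ and let $\overline{C}$ be a disjoint copy of it.
Let $L = C \cup \overline{C}$ be the monoid in which the elements of~$\overline{C}$ are left zeros and $x\,\overline{y} = \overline{xy}$ for $x,y \in C$.
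Let $R$ be the dual of~$L$.
Both monoids are orthodox and completely regular.
Put
\[ U = A \times L \times R \quad \text{and} \quad U' = \{ (u,v) \in U \times U \mid u = v \ \text{ or } \ u,v \in I \}, \]
where $I$ is the ideal $A \times \overline{C} \times \overline{C}$ of~$U$.
For $f \colon U \to \kk$, define $f'(u,v) = f(u) - f(v)$ on the monoid~$U'$.

\begin{proposition} \label{P: counterexample}
There is a function $f \colon U \to \kk$ such that $S(U',f')$ is non-finitely based and $S(U,f)$ generates a non-small variety.
This holds both for varieties of semigroups and for varieties of monoids.
\end{proposition}

\begin{proof}
Let $N \geq 1$.
In the variables $h,x_0,\ldots,x_N,y_0,\ldots,y_N$, define
\begin{align*}
\bfq & = h^0x_0^0y_0^0 \cdot y_1x_1\, y_2x_2 \cdots y_Nx_N, \\
\bfu_{ij} & = h^0y_0^0 \cdots y_N^0 \cdot h^{ic}x_0^0h^{-ic} \cdot \bfq \cdot h^{jc}y_0^0h^{-jc} \cdot x_0^0 \cdots x_N^0, \quad i,j \in \{0,1\},
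\end{align*}
and put $P = \bfu_{00} - \bfu_{10} + \bfu_{11} - \bfu_{01}$.
For $\varepsilon \in \{0,1\}^N$, let $|\varepsilon|$ be the sum of its entries, let $a_i$ be $a$ or~$b$ according as $\varepsilon_i$ is $0$ or~$1$, and let $\varphi_\varepsilon$ be the assignment
\[ h \mapsto (1,\zeta,\zeta), \quad x_0 \mapsto (a,\overline{1},1), \quad y_0 \mapsto (1,1,\overline{1}), \quad x_i \mapsto (a_i,\overline{1},1), \quad y_i \mapsto (t_i,1,\overline{1}), \]
where $1 \leq i \leq N$.
Then
\[ \varphi_\varepsilon\bfu_{ij} = \big( \alpha\, t_1a_1 \cdots t_Na_N\, a^0,\ \overline{\zeta^{ic}},\ \overline{\zeta^{-jc}} \big) \]
for some $\alpha \in A$ independent of $\varepsilon$, $i$, and~$j$.
The last two components distinguish the four pairs $(i,j)$, so $\sum_\varepsilon (-1)^{|\varepsilon|}\varphi_\varepsilon P \neq 0$ in~$\kk U$ by~\eqref{D: nonnilpotent}.
Some element of~$U$ has a nonzero coefficient in this sum for infinitely many~$N$.
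Let $f$ be its characteristic function, and consider only such~$N$ from now on.

Let $U_N$ be the submonoid of $U^{\{0,1\}^N}$ generated by the tuples $(\varphi_\varepsilon v)_\varepsilon$, where $v$ ranges over the variables, and put $f_N\big((u_\varepsilon)_\varepsilon\big) = \sum_\varepsilon (-1)^{|\varepsilon|} f(u_\varepsilon)$.
With $z$ a new variable and $\bfe = (z\bfq z)^0$, consider the identity
\[ \sigma_N \colon \ (\bfe\bfu_{00}\bfe)(\bfe\bfu_{10}\bfe)^{-1}(\bfe\bfu_{11}\bfe)(\bfe\bfu_{01}\bfe)^{-1} \approx \bfe. \]
It will be shown that
\begin{enumerate}[\ (a)]
\item $\sigma_N$ holds in $S(U',f')$ but fails in $S(U_N,f_N)$;
\item if $N \geq 2m\nu$, then $S(U_N,f_N)$ satisfies every identity of $S(U',f')$ in at most $m$ variables.
\end{enumerate}

First, $U$ satisfies $\bfe\bfu_{0j}\bfe \approx \bfe\bfu_{1j}\bfe$ and so also~$\sigma_N$.
For~$A$, this follows from~\eqref{id: A}.
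In $L$ and in~$R$, either some variable has its value in~$\overline{C}$, so that both sides equal the value of~$\bfe$, or all values lie in the abelian group~$C$.

Let $(U_*,f_*)$ be $(U',f')$ or $(U_N,f_N)$, and consider an assignment~$\varphi$ in $S(U_*,f_*)$.
If no variable is sent to a triple, then $\sigma_N$ holds under~$\varphi$ because $U_* \in \var U$.
Otherwise $\varphi\bfe$ is a triple $(s,g,t)$, and $\sigma_N$ holds under~$\varphi$ precisely when the middle components of the four elements $\varphi(\bfe\bfu_{ij}\bfe)$, taken with signs $(-1)^{i+j}$, sum to zero.
Suppose that a variable other than~$z$ is sent to a triple.
Cutting $\bfe\bfu_{ij}\bfe$ just after an occurrence of this variable in~$\bfq$ shows that the middle component is a function of~$i$ plus a function of~$j$, so the sum is zero.
If only $z$ is sent to a triple, then the sum is
\begin{equation} \label{D: defect}
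f_*\big( t \cdot \varphi P \cdot s \big).
\end{equation}
In $S(U_N,f_N)$, send $z$ to $(1,0,1)$ and each other variable~$v$ to $(\varphi_\varepsilon v)_\varepsilon$.
Then $s = t = 1$ and \eqref{D: defect} is nonzero by the choice of~$f$.
So $\sigma_N$ fails there.

Next, consider $s,t \in U$ and an assignment~$\varphi$ in~$U$.
Suppose that one of $t$, $\varphi h$, $\varphi y_0,\ldots,\varphi y_N$ lies in~$I$.
Then $t \cdot \varphi\bfu_{ij} \cdot s$ does not depend on~$i$.
For the $A$-component, this follows from~\eqref{id: A}.
The $L$-component is already a left zero before the factor $h^{ic}x_0^0h^{-ic}$ is reached.
In~$R$, either this factor has value~$1$ for both~$i$, or the value of the subsequent factor~$\bfq$ is a right zero.
Symmetrically, if one of $s$, $\varphi x_0,\ldots,\varphi x_N$ lies in~$I$, then $t \cdot \varphi\bfu_{ij} \cdot s$ does not depend on~$j$.
Thus $t \cdot \varphi P \cdot s = 0$ as soon as $s$, $t$, or the value of some variable lies in~$I$.
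Now take $s$, $t$, and~$\varphi$ in~$U'$.
Their two projections to~$U$ either coincide or both involve an element of~$I$, so \eqref{D: defect} vanishes for $f_* = f'$.
This proves~(a).

For~(b), note that $U'$ contains a copy of~$U$, so that $U_N \in \var U'$.
Let $P'$ be a law of $(U',f')$ in $2m$ variables.
Then $f(P'(u_1,\ldots,u_{2m}))$ depends only on the images of $u_1,\ldots,u_{2m}$ in the Rees quotient~$U/I$.
Each element of~$U_N$ has the form $(\varphi_\varepsilon\bfw)_\varepsilon$ for a possibly empty word~$\bfw$.
If $\bfw$ contains none of the~$x_i$, then $\varphi_\varepsilon\bfw$ does not depend on~$\varepsilon$.
If $\bfw$ contains some~$x_i$ and some~$y_j$, then $\varphi_\varepsilon\bfw \in I$ for all~$\varepsilon$.
In the remaining case, only the $A$-component of $\varphi_\varepsilon\bfw$ depends on~$\varepsilon$, and it lies in~$B$.
Since $a_i = a + \varepsilon_i(b-a)$, this component is a polynomial in~$\varepsilon$ over~$\kk B$ of degree less than~$\nu$.
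Therefore, for any words $\bfw_1,\ldots,\bfw_{2m}$, the function
\[ \varepsilon \mapsto f\big( P'(\varphi_\varepsilon\bfw_1,\ldots,\varphi_\varepsilon\bfw_{2m}) \big) \]
is a multilinear function of at most $2m$ such polynomials.
Its degree is less than $2m\nu \leq N$, so its alternating sum is zero.
Hence $P'$ is a law of $(U_N,f_N)$, and (b) follows from Lemma~\ref{L: transfer}.

By (a) and~(b), every finite set of identities of $S(U',f')$ holds in some monoid $S(U_N,f_N)$ that lies outside $\var S(U',f')$.
So $S(U',f')$ is non-finitely based.
Every law of $(U,f)$ is a law of $(U',f')$ and of each $(U_N,f_N)$, so all these monoids lie in $\var S(U,f)$ by Lemma~\ref{L: transfer}.
Thus $\var S(U,f)$ has a subvariety that is not defined within it by finitely many identities, and it is not small.
The same argument applies to varieties of monoids, since none of the monoids $S(\,\cdot\,,\,\cdot\,)$ satisfies an identity $\bfw \approx 1$ with $\bfw$ nonempty.
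\end{proof}

\section{Characterization by subgroups} \label{sec: characterization}

A \textit{pseudovariety of groups} is a nonempty class of finite groups closed under subgroups, homomorphic images, and finite direct products.
For pseudovarieties $\bbK \subseteq \bbH$ of groups, let $\bbCR(\bbH,\bbK)$ be the class of finite completely regular semigroups whose subgroups lie in~$\bbH$ and whose cores have all their subgroups in~$\bbK$.

\begin{theorem} \label{T: main}
The following conditions on pseudovarieties $\bbK \subseteq \bbH$ of groups are equivalent\textup:
\begin{enumerate}[\rm(a)]
\item every semigroup in $\bbCR(\bbH,\bbK)$ generates a Cross variety of semigroups\textup;
\item every monoid in $\bbCR(\bbH,\bbK)$ generates a Cross variety of monoids\textup;
\item every monoid in $\bbCR(\bbH,\bbK)$ is finitely based\textup;
\item every monoid in $\bbCR(\bbH,\bbK)$ generates a small variety of monoids\textup;
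\item either $\bbK$ is trivial\textup, or there is a prime~$p$ such that $\bbK$ consists of $p$-groups and every group in~$\bbH$ has a normal Sylow $p$-subgroup.
\end{enumerate}
In particular\textup, all finite completely regular semigroups with subgroups in~$\bbH$ generate Cross varieties if and only if $\bbH$ consists of $p$-groups for a single prime~$p$.
\end{theorem}

\begin{proof}
If (e) holds, then each member of $\bbCR(\bbH,\bbK)$ is orthodox or $p$-closed, so (a) holds by Theorem~\ref{T: Cross}.
By Lemma~\ref{L: basic}(iii), (a) implies~(b), and (b) clearly implies (c) and~(d).

Suppose that (e) fails.
Then $\bbK$ contains a group of some prime order~$p$.
If $\bbK$ also contains a group of prime order $q \neq p$, let $A$ be the monoid of kind~(II).
Otherwise $\bbK$ consists of $p$-groups, so that $\bbH$ contains a group~$A$ of kind~(I).
In either case, $A$, $L$, and~$R$ belong to $\bbCR(\bbH,\bbK)$, and hence so do $U$ and~$U'$.
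The passage to $S(U,f)$ and $S(U',f')$ only adds an ideal whose maximal subgroups have order~$p$, so these monoids also belong to $\bbCR(\bbH,\bbK)$.
By Proposition~\ref{P: counterexample}, both (c) and~(d) fail.

The last assertion is the case $\bbK = \bbH$.
\end{proof}

\begin{corollary} \label{C: prime power}
\begin{enumerate}[\rm(i)]
\item If $n$ is a prime power\textup, then a variety of semigroups or monoids satisfying $x^{n+1} \approx x$ is Cross if and only if it is finitely generated.
\item If $n$ is divisible by two distinct primes\textup, then some non-finitely based finite monoid with abelian subgroups satisfies $x^{n+1} \approx x$.
\item For a finite regular monoid whose subgroups are $p$-groups\textup, the properties of being finitely based\textup, generating a Cross variety\textup, and being completely regular are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
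Part~(i) follows from Theorem~\ref{T: main}, and part~(ii) from Proposition~\ref{P: counterexample} with $A$ of kind~(II).
For part~(iii), a finite regular monoid that is not completely regular has a regular $\gD$-class that is not a subsemigroup.
Its variety then contains the six-element Brandt monoid; see Almeida \cite[Section~8.1]{Alm94}.
By M.V.\ Sapir~\cite{SapMV87}, no locally finite variety containing that monoid is finitely based.
The remaining implications follow from Theorem~\ref{T: main}.
\end{proof}

A \textit{band of groups} is a completely regular semigroup on which $\gH$ is a congruence; every completely simple semigroup is an example.
In this class, different primes can be separated, so that the situation in Corollary~\ref{C: prime power}(ii) does not arise.

\begin{corollary} \label{C: nilpotent}
Every finite band of nilpotent groups generates a Cross variety.
\end{corollary}

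\begin{proof}
Let $S$ be such a semigroup.
For a prime~$p$, let $\mu_p$ consist of the pairs $(a,b) \in \gH$ for which $ab^{-1}$ has order prime to~$p$.
This is an equivalence, since the subgroups of~$S$ are nilpotent.
Let $(a,b) \in \mu_p$, $s \in S$, and $e = (bs)^0$.
For $x \in H_b$, the element $xe = (xbs)(bs)^{-1}$ lies in~$H_e$, so $x \mapsto xe$ is a homomorphism $H_b \to H_e$.
It sends $ab^{-1}$ to $(as)(bs)^{-1}$, whence $(as,bs) \in \mu_p$.
By symmetry, $\mu_p$ is a congruence.
The subgroups of $S/\mu_p$ are $p$-groups, and finitely many of the~$\mu_p$ intersect trivially.
So $S$ embeds in a direct product to which Theorem~\ref{T: Cross} applies.
\end{proof}

\end{document}
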